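\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newenvironment{stm}[1]{\par\medskip\noindent{\bf #1.}\ \slshape}{\par\medskip}
\newcommand{\pf}{\par{\bf Proof}. }
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Sturm--Hurwitz theorem for the spectral gaps\\ of Hill's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

The Sturm--Hurwitz theorem compares a periodic function with its harmonics:
{\it a non-zero function whose harmonics have orders between $n$ and $N$
changes sign at least $2n$ and at most $2N$ times per period}
\cite{stu},\cite{hur}. The lower bound for $n=2$ is the infinitesimal form of
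many four vertex theorems. One of them is the theorem of Ghys \cite{ghy} on
four zeroes of the Schwarzian derivative. Ovsienko and Tabachnikov \cite{ot}
deduced it from a property of Hill's equation
$$
-y''+q(x)\,y=\lambda y,\qquad q(x+\pi)=q(x).
$$
In spectral terms the property is this: {\it if the first gap is closed, then
the potential takes a certain value at least four times}.

We will prove a nonlinear version of the whole Sturm--Hurwitz theorem, both
bounds and all orders, in which the spectral gaps replace the harmonics.

All potentials are real and smooth. The periodic and antiperiodic eigenvalues
form a sequence
$\lambda_0<\lambda_1^-\le\lambda_1^+<\lambda_2^-\le\lambda_2^+<\dots$
The $j$-th gap $[\lambda_j^-,\lambda_j^+]$ is {\it closed} if it is a point,
and {\it open} otherwise. For a small potential its length is, to the first
order, the amplitude of the $j$-th harmonic. Let $\vfi>0$ be the
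{\it ground state}, the periodic solution for $\lambda=\lambda_0$, normalized
by $\int_0^\pi\vfi^2dx=\int_0^\pi\vfi^{-2}dx$. Denote by $\#(g)$ the number of
sign changes of a function $g$ on the circle $\R/\pi\Z$; it is even or infinite.

\begin{stm}{Theorem 1}
Let $q$ be a non-constant potential.

{\rm (i)} If the gaps with numbers less than $n$ are closed, then
$\#(\vfi-1)\ge 2n$. Consequently $q-\lambda_0$ changes sign at least $2n$
times, and $q$ has at least $2n$ extrema per period.

{\rm (ii)} If the gaps with numbers greater than $N$ are closed, then
$\#(\vfi')\le 2N$.
\end{stm}

The second sentence of (i) follows from the first by Rolle's theorem, since
$\vfi''=(q-\lambda_0)\vfi$. The potential is not assumed to be small, and both
bounds are sharp. For a string the result has exactly the form of the
classical theorem.

\begin{stm}{Theorem 2}
Let $\rho>0$ be a smooth non-constant periodic function with mean value
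$\bar\rho$. If the open gaps of the equation $u''+\lambda\rho u=0$ have numbers
between $n$ and $N\le\infty$, then, over one period,
$$
2n\le\#(\rho-\bar\rho)\le\#(\rho')\le 2N.
$$
\end{stm}

The earlier results that we know concern the two extreme cases. If all gaps are
closed, the potential is constant (Borg \cite{bor}). If the first gap is closed,
it has four extrema by \cite{ghy},\cite{ot}; see also Huang \cite{hua} for
symmetric potentials. As far as we know, even the six extrema forced by two
closed gaps are new. The extensions of the Sturm--Hurwitz theorem to sums of
eigenfunctions (see \cite{bh}) and to Fourier integrals \cite{en} are linear
statements. They do not apply here: a potential whose first gaps are closed may
well contain the first harmonics.

We follow the outline of a classical proof of the linear theorem (see
\cite{bh},\cite{kat}). Integration does not increase the number of sign changes,
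and after many integrations the lowest harmonic dominates; differentiation does
the opposite. The problem is to find nonlinear substitutes for the successive
integrals and derivatives. We obtain them by comparing the Weyl function of
the equation with its osculating continued fractions (Sections 2 and 3). A very
short gap then takes the place of the dominant harmonic (Sections 4 and 5), and
such a gap can always be created by a small perturbation (Section 6).

\section{Hill's equation and its Weyl function}

Put $Z=\vfi^2$, $y=\vfi u$ and $\lambda=\lambda_0-\kappa^2$. Hill's equation
becomes $(Zu')'=\kappa^2Zu$, which we write as the system
\begin{equation}
u'=\kappa v/Z,\qquad v'=\kappa Zu.
\label{sys}
\end{equation}
The slope $r=v/u$ of a solution satisfies
\begin{equation}
r'=\kappa\,(Z-r^2/Z).
\label{ric}
\end{equation}
Call a smooth $\pi$-periodic function $Z>0$ with $\int Z=\int Z^{-1}$ an
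{\it impedance}. Each impedance comes from a potential, namely $\vfi''/\vfi$.

In the $\kappa$-plane the $j$-th gap is the pair of segments
$\pm i[k_j^-,k_j^+]$, where $k_j^\pm=(\lambda_j^\pm-\lambda_0)^{1/2}$. Let
$M(x,\kappa)$ be the monodromy of (\ref{sys}) from $x$ to $x+\pi$. We use the
following standard facts \cite{mw}. The numbers $k_j^\pm$ depend continuously
on $q$. For imaginary $\kappa\ne0$ outside the gaps $M$ is elliptic. At a closed
gap $M=\pm I$, and $(\tr M)^2-4$ has a zero of order exactly two. Inside an open
gap $M$ is hyperbolic, and at its ends $\pm M$ is unipotent and differs from
$I$; in both cases the eigenlines have slopes in $i\R\cup\{\infty\}$. The real
eigenfunctions for $\lambda_j^\pm$ have $j$ zeroes on $[0,\pi)$.

Let $\Omega$ be the $\kappa$-plane without the open gaps (ends included).

\begin{stm}{Lemma 1.1}
Equation (\ref{ric}) has a unique $\pi$-periodic solution $r(x,\kappa)$ that is
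holomorphic in $\kappa\in\Omega$ and has positive real part. It is real for
real $\kappa$, and $r(x,0)=1$.
\end{stm}

\pf One has $(\re u\bar v)'=\re\kappa\,(Z|u|^2+|v|^2/Z)$. So for
$\re\kappa\ne0$ either $M$ or $M^{-1}$, acting on slopes, takes the closed right
half-plane into the open one. For imaginary $\kappa\neq0$ outside the gaps, $M$
is an elliptic automorphism of this half-plane. In both cases $M$ has exactly
one eigenline with $\re r>0$. It is simple, hence holomorphic in $\kappa$. The
remaining points of $\Omega$ are isolated, and they are removable singularities
because $|(r-1)/(r+1)|<1$. Uniqueness implies reality. Finally, if
$r=r_0+r_1\kappa+\dots$, then $r_0'=0$ and $r_1'=Z-r_0^2/Z$. Integration over the
period gives $r_0=1$. \done

We call $r$ the {\it Weyl function}. If only finitely many gaps are open, then
$\kappa=\infty$ is a removable singularity as well. In this case put $R=r/Z$ and
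$z=1/\kappa$. Equation (\ref{ric}) gives $R=1+R_1z+\dots$ and
\begin{equation}
R'=\frac{1-R^2}{z}+2R_1R,\qquad R_1=-\frac{\vfi'}{\vfi}.
\label{inf}
\end{equation}
Part (i) of Theorem 1 will come from the Taylor series of $r$ at $\kappa=0$,
and part (ii) from that of $R$ at $z=0$.

\section{Osculating ladders}

Consider real formal series $r=1+r_1z+r_2z^2+\dots$, and let
$j_nr=(r_1,\dots,r_n)\in\R^n$. Two one-parameter groups act on such series:
$$
A_t(r)=r+tz,\qquad B_t(r)=\frac{1}{1/r+tz}.
$$
A {\it ladder of length $n$} is the result of applying to the constant $1$ an
alternating sequence of $n$ operations $A$ and $B$, with positive parameters
$t_1,\dots,t_n$ in this order. Its {\it type} is $+1$ if the last operation is
$A$, and $-1$ if it is $B$. The involution $r\mapsto1/r$ interchanges the types.
Let $L_n$ be the set of ladders of length at most $n$; thus $L_0=\{1\}$.

Call a function {\it positive} if it is holomorphic with positive real part for
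$\re z>0$, and real for $z>0$. Write $p^*(z)=p(-z)$. The next lemma is classical
in the theory of electric circuits (see \cite{dar}).

\begin{stm}{Lemma 2.1}
$L_n$ consists of the positive functions $\ell=\beta/\alpha$, where
$\alpha,\beta$ are real polynomials of degree at most $n$ with
\begin{equation}
\alpha(0)=\beta(0)=1,\qquad \alpha\beta^*+\alpha^*\beta=2.
\label{ab}
\end{equation}
These polynomials have no zeroes with $\re z\ge0$. A ladder of length $n$ and
type $+1$ has $\deg\beta=n$, $\deg\alpha=n-1$.
\end{stm}

\pf The operations are $\beta\mapsto\beta+tz\alpha$ and
$\alpha\mapsto\alpha+tz\beta$. They preserve (\ref{ab}) and positivity, and give
the stated degrees.

Conversely, by (\ref{ab}) the polynomials are coprime and have no imaginary
zeroes; by positivity they have none with $\re z>0$. At infinity a positive
rational function behaves as $tz^d$ with $t>0$, $|d|\le1$. By (\ref{ab}), $d=0$
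only if $\alpha=\beta=1$. By symmetry assume $d=1$. Then $\ell-tz$ is bounded in
the right half-plane and has positive real part on its boundary. So it is
positive, it satisfies (\ref{ab}), and for it $d\le0$. Induction on the degree
finishes the proof. \done

It follows from (\ref{ab}) that, for real $k$,
$$
\re\ell(ik)=1/Q(k),\qquad Q(k)=|\alpha(ik)|^2.
$$

Each positive function has the Herglotz representation
$$
r(z)=sz+\frac{z}{\pi}\int_{\R}\frac{d\mu(k)}{z^2+k^2},
$$
where $s\ge0$ and $\mu$ is an even non-negative measure. Where $r$ is
holomorphic on the imaginary axis, $d\mu=\re r(ik)\,dk$. From now on we treat
$s$ as an {\it atom at infinity}: the integral $\int T\,d\mu$ over an unbounded
set includes the term $\pi s\lim_{k\to\infty}k^2T(k)$. For a ladder, $s>0$ if
and only if the type is $+1$.

\begin{stm}{Lemma 2.2}
If positive functions $r,\tilde r$ are holomorphic at $0$ and
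$r-\tilde r=O(z^m)$, then $\int k^{-j}d(\mu-\tilde\mu)=0$ for all even $j$ with
$2\le j\le m$.
\end{stm}

\pf Near $k=0$ the density of $\mu-\tilde\mu$ is $O(k^m)$. If the statement
holds for the exponents less than $j$, then
$$
\frac{r(z)-\tilde r(z)}{z^{j-1}}=\pm\frac1\pi\int
\frac{k^{2-j}}{z^2+k^2}\,d(\mu-\tilde\mu).
$$
Let $z\to+0$ and use dominated convergence. \done

\begin{stm}{Theorem 2.3}
The map $j_n:L_n\to\R^n$ is a bijection. The polynomials $\alpha,\beta$ depend
continuously on the jet.
\end{stm}

\pf Let $\ell,\tilde\ell\in L_n$ have the same jet, $n\ge1$. Then $Q-\tilde Q$
is an even polynomial of degree at most $2n$, and it is $O(k^{n+1})$. By Lemma
2.2,
$$
0=\int\frac{Q-\tilde Q}{k^{2n+2}}\,d(\mu-\tilde\mu)
=-\int_{\R}\frac{(Q-\tilde Q)^2}{Q\tilde Q\,k^{2n+2}}\,dk
+\pi(\gamma-\tilde\gamma)(s-\tilde s),
$$
where $\gamma,\tilde\gamma\ge0$ are the coefficients of $k^{2n}$ in $Q,\tilde Q$.
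By Lemma 2.1, $\gamma s=\tilde\gamma\tilde s=0$, so the last term is
non-positive. Hence $Q=\tilde Q$ and $\ell-\tilde\ell=(s-\tilde s)z$, which must
vanish. Thus $j_n$ is injective.

Put $a=(\beta+\alpha)/2$ and $b=(\beta-\alpha)/2$. Then
$$
aa^*=1+bb^*,\qquad a(0)=1,\qquad b(0)=0,
$$
and $a$ has no zeroes with $\re z\ge0$. For any real polynomial $b$ of degree at
most $n$ with $b(0)=0$, these conditions define a unique $a$. It depends
continuously on $b$, since it stays bounded and the conditions pass to limits.
By the maximum principle $|b/a|<1$ for $\re z>0$, so $(a+b)/(a-b)\in L_n$. Thus
the coefficients $b_1,\dots,b_n$ identify $L_n$ with $\R^n$, and $j_n$ becomes a
continuous injection of $\R^n$ to itself.

This map is proper. Indeed, $b=af$, where $f=(\ell-1)/(\ell+1)=O(z)$. Suppose
that $j_n\ell$ stays bounded while $b\to\infty$. Divide the pair $(a,b)$ by its
norm and pass to a limit. One gets non-zero polynomials of degree at most $n$
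with $\hat a\hat a^*=\hat b\hat b^*$ and
$\hat b\equiv\hat a\hat f\pmod{z^{n+1}}$, $\hat f(0)=0$. By the first relation
$\hat a$ and $\hat b$ vanish at $0$ to the same order; by the second they do
not.

So the image is closed. By invariance of domain $j_n$ is open, and therefore it
is a homeomorphism onto $\R^n$. \done

{\bf Remark}. Theorem 2.3 belongs to the theory of interpolation with a degree
constraint; see \cite{geo},\cite{bgl} for nodes inside the half-plane and
\cite{bos} for distinct nodes on its boundary. Here all nodes merge at one
boundary point. The method, positivity for uniqueness and topology for existence,
is taken from that theory.

\medskip

{\bf Definition}. The {\it $n$-th osculating ladder} $\ell_n(r)$ of a series $r$
is the element of $L_n$ with the same $n$-jet. The numbers $D_n(r)$ are defined
by
$$
r-\ell_{n-1}(r)=D_n(r)\,z^n+O(z^{n+1}).
$$

For example, $D_1=r_1$ and $D_2=r_2-\min(r_1,0)^2$. In general
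$D_n=r_n-F_n(r_1,\dots,r_{n-1})$ with a continuous function $F_n$, and
\begin{equation}
D_n(1/r)=-D_n(r).
\label{odd}
\end{equation}
The equality $D_n=0$ means that $\ell_n(r)$ has length less than $n$. So the
homeomorphism $j_n$ takes the hyperplane $b_n=0$ onto the graph $D_n=0$, and the
two sides of one onto the two sides of the other. The sign of $b_n$ is the type.
Hence there are constants $e_n=\pm1$ such that
\begin{equation}
\hbox{type of }\ell_n(r)=e_n\sgn D_n(r)\qquad\hbox{if }D_n(r)\ne0.
\label{type}
\end{equation}

\begin{stm}{Lemma 2.4}
For either type, the map $(t_1,\dots,t_n)\mapsto j_n\ell$ is a local
diffeomorphism wherever $t_1,\dots,t_{n-1}>0$, $t_n\ge0$. For type $+1$ the
variations $\dot\ell$ form the space $\cal E$ of real rational functions $g$
that have no poles with $\re z\ge0$, are $O(z)$ at infinity, and satisfy
$$
\re g(ik)=P(k)/Q(k)^2
$$
with an even polynomial $P$, $\deg P\le2n-2$, $P(0)=0$.
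\end{stm}

\pf By symmetry it suffices to treat type $+1$. Here $\deg\alpha=n-1$, and
$\dot\ell\in\cal E$ with $P=-\dot Q$. If $P=0$, then $g^*=-g$, so $g$ has no
finite poles and is a multiple of $z$. Hence $\dim{\cal E}\le n$. If
$\dot\ell=0$, then $\dot t_n=0$ by the behaviour at infinity; passing to
$1/(\ell-t_nz)$ one gets $\dot t_{n-1}=0$, and so on. Thus
$\dot t\mapsto\dot\ell$ is an isomorphism onto $\cal E$.

Let $g\in\cal E$ be $O(z^{n+1})$ at $0$. Then $P=O(k^{n+1})$. The function
$g(z)P(iz)z^{-2n-2}$ is holomorphic for $\re z\ge0$ and is $O(z^{-3})$ at
infinity. Its integral along the imaginary axis vanishes, which gives
$\int P^2Q^{-2}k^{-2n-2}dk=0$. So $P=0$ and $g=0$. \done

In particular, $D_n$ is smooth where $D_{n-1}\ne0$. For $n\ge2$ put
$$
\Sigma_n=\{D_{n-1}=D_n=0\}=j_n(L_{n-2})\subset\R^n.
$$
This set is a finite union of smooth images of manifolds of dimension at most
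$n-2$. If the $n$-jets of a loop of series avoid $\Sigma_n$, denote by $W_n$ the
winding number of the plane curve $(D_{n-1},D_n)$ about the origin. Clearly
$\#(D_n)\ge2|W_n|$.

\section{Two nonlinear Rolle theorems}

We first expand the Weyl function at $0$, so that $z=\kappa$. The functions
$D_n$ then behave as the successive integrals of $Z-1$.

\begin{stm}{Proposition 3.1}
For every impedance and every $n$ one has $\#(D_n(r))\le\#(Z-1)$.
\end{stm}

\pf The generators of the groups $A_t$ and $B_t$ are $z$ and $-zr^2$. The right
hand side of (\ref{ric}) is their combination with positive coefficients $Z$ and
$1/Z$. It defines a triangular system of differential equations on the space of
$n$-jets.

Let $2\le i\le n$, and suppose that $D_i=0$, $D_{i-1}\ne0$ at a point of a
trajectory. The $i$-jet at this point is that of a ladder of length $i-1$; let
$\tau$ be its type. Append an operation of type $-\tau$ with parameter $t_i$. By
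Lemma 2.4, $t_1,\dots,t_i$ are local coordinates in the space of $i$-jets. The
smooth hypersurface $D_i=0$ contains the hypersurface $t_i=0$, so locally they
coincide. Along it one generator is $\partial/\partial t_{i-1}$ and the other is
$\partial/\partial t_i$. Hence the trajectory crosses it transversally and enters
the ladders of length $i$ and type $-\tau$. By (\ref{type}),
$$
\sgn D_i'=-e_ie_{i-1}\sgn D_{i-1}.
$$

Call a trajectory generic if its $i$-jets avoid $\Sigma_i$ for $i=2,\dots,n$.
On such a trajectory the zeroes of $D_i$ are simple, and $D_{i-1}$ has opposite
signs at consecutive ones. Also $D_1'=Z-1/Z$. So on any interval $D_n$ has at most
$n$ more sign changes than $Z-1$.

The initial points of non-generic trajectories lie in finitely many smooth images
of manifolds of dimension at most $n-1$, and have measure zero. Therefore the
periodic trajectory $j_nr$ is a limit of generic ones on $[0,p\pi]$, for any
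integer $p$. Sign changes survive small perturbations, so the estimate holds for
$j_nr$ on this interval. Divide by $p$ and let $p\to\infty$. \done

At infinity the same functions behave as successive derivatives.

\begin{stm}{Proposition 3.2}
Assume that finitely many gaps are open and that the loop $j_nR$ avoids
$\Sigma_n$. Then $\#(\vfi')\le2|W_n(R)|$.
\end{stm}

\pf Write (\ref{inf}) as $R'={\cal V}(R)$. In coordinates,
$R_i'+2R_{i+1}$ is a polynomial in $R_1,\dots,R_i$. So every smooth periodic
function $R_1$ extends to a unique formal solution, and $j_iR$ is the image of the
$(i-1)$-jet of $R_1$ under a diffeomorphism of $\R^i$. By the transversality
theorem we can perturb $R_1$ so that $j_iR$ avoids $\Sigma_i$ for all $i\le n$. A
small perturbation preserves $W_n$ and any given finite number of sign changes of
$R_1$. So assume this general position.

We claim that $\cal V$ is tangent to the manifold of ladders of a given length $d$
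and a given type. Since ${\cal V}(1)=0$ and ${\cal V}(1/R)=-{\cal V}(R)/R^2$, it
suffices to take $\ell=\beta/\alpha$ of type $+1$. The function ${\cal V}(\ell)$
vanishes at $0$, has no poles with $\re z\ge0$, and is $O(z)$ at infinity. Its real
part at $z=ik$ is
$$
\frac{2}{Q^2}\left(\frac{d\ell}{dz}(0)\,Q
-\frac{\im\big(\beta(ik)\alpha(-ik)\big)}{k}\right).
$$
The bracket is an even polynomial of degree at most $2d-2$. The claim follows from
Lemma 2.4.

Now let $D_i(R)=0$ at some point, $1\le i<n$. There
$R=\ell+D_{i+1}z^{i+1}+\dots$, where $\ell$ is a ladder of length $i-1$. Hence
$$
R'={\cal V}(\ell)-2D_{i+1}z^i+O(z^{i+1}).
$$
The function $D_i$ is smooth near $j_i\ell$, it vanishes on the ladders of length
$i-1$, and $\partial D_i/\partial r_i=1$. Therefore $D_i'=-2D_{i+1}\ne0$ at this
point. It follows that $\#(D_i)\le\#(D_{i+1})$, and that the curve $(D_{n-1},D_n)$
always crosses the axis $D_{n-1}=0$ counterclockwise. Thus
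$$
\#(R_1)=\#(D_1)\le\#(D_{n-1})=2|W_n|.
$$
It remains to recall that $R_1=-\vfi'/\vfi$. \done

\section{A small singularity prevents high contact\\ with a ladder}

In the linear theory a harmonic produces a pole, and the nearest pole controls the
high Taylor coefficients. The next proposition replaces this fact.

Fix $C\ge1$ and $\sigma>1$ with $\sigma^4<2$. For a large integer $m$ put
$$
\eta=\sigma^{-2m},\qquad U_m=\{z:\ |z|\le\sigma^4,\ |z-i|\ge\eta,\ |z+i|\ge\eta\}.
$$
Let ${\cal P}_m$ be the set of positive functions $r$ that extend holomorphically
to $U_m$ and satisfy
$$
r(0)=1,\qquad \re r\ge1/C,\quad |r|\le C\quad\hbox{on }U_m.
$$
This set is convex. Put
$$
c(r)=\frac1{2\pi i}\oint_{|z-i|=\eta}r\,dz.
$$

\begin{stm}{Proposition 4.1}
Let $m$ be large enough in terms of $\sigma$ and $C$. If $r\in{\cal P}_m$ and
$|c(r)|\ge\eta/C$, then $j_{m-1}r\notin\Sigma_{m-1}$.
\end{stm}

\pf The constants in $O(\cdot)$ depend only on $\sigma$ and $C$, except when an
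order of vanishing at $0$ is meant. The notation $f\lesssim g$ means
$f\le m^{O(1)}g$. Suppose that $r-\ell=O(z^m)$ with $\ell\in L_{m-3}$. We will show
that $c=c(r)$ satisfies $|c|\lesssim\eta^{9/8}$. Since $\eta$ is exponentially
small, this is a contradiction.

Let $\mu,\mu_\ell$ be the measures of $r,\ell$; on $\R$ one has $d\mu_\ell=dk/Q$.
The bounds $r(1)\le C$ and $\re r(i+m\eta)\le C$ give
\begin{equation}
\int_{|k|\ge1/2}k^{-2}d\mu=O(1),\qquad\mu([1-m\eta,1+m\eta])\lesssim\eta.
\label{mass}
\end{equation}
Note that $\sigma^{-3m}=\eta^{3/2}$, and put
$$
K_\zeta=\{k\in\R:\ |k|\le\sigma^3,\ |k-1|\ge\zeta,\ |k+1|\ge\zeta\}.
$$

{\it Step 1: a Taylor polynomial.} For $ik\in U_m$ define the even holomorphic
functions
$$
\omega(k)=\frac{r(ik)+r(-ik)}2,\qquad h(k)=(k^2-1)\,\omega(k)^{-1/2};
$$
the principal root exists since $\re\omega\ge1/C$. On $K_\eta$ one has
$d\mu=\omega\,dk$. Let $Y=\sum_{j<m}y_jk^j$ be the Taylor polynomial of $h$, and let
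$E=Y-h$. By Cauchy's formula,
$$
y_j=\frac1{2\pi i}\oint\frac{h(t)\,dt}{t^{j+1}},\qquad
E(k)=-\frac{k^m}{2\pi i}\oint\frac{h(t)\,dt}{t^m(t-k)},
$$
over the three boundary circles. On the small ones $h=O(\eta)$ and $|t|^{-m}=O(1)$.
On the large one $|t|^{-m}=\eta^2$. Hence $y_j=O(\sigma^{-4j}+\eta^2)$ and
\begin{equation}
E(k)=O\left(\frac{\eta^2|k|^m}{|k^2-1|}\right)\qquad
\hbox{for }|k|\le\sigma^3,\ |k\pm1|\ge2\eta.
\label{err}
\end{equation}
Summing the coefficients in the first case, and using the maximum principle in the
second, we obtain
\begin{equation}
|Y|\lesssim\eta^{3/2}|k|^{m-1}\ \hbox{ for }|k|\ge\sigma^3,\qquad
|Y|\lesssim\eta\ \hbox{ for }|k-1|\le m\eta.
\label{poly}
\end{equation}
Moreover $|E|\le|h|/4$ on $K_{m\eta}$. Indeed, by (\ref{err}), $E/h$ is $O(m^{-2})$
where $|k|\le1+1/m$, and $O(m^2\eta^{1/2})$ elsewhere on this set.

{\it Step 2: the main estimate.} Put $X=Q\omega$; then $X=1+O(k^m)$. The even
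polynomial
$$
P=(k^2-1)^2Q-Y^2=h^2X-Y^2
$$
is $O(k^m)$, and its degree is at most $2m-2$ because $\ell\in L_{m-3}$. By Lemma
2.2,
\begin{equation}
\int P\,k^{-2m}\,d(\mu-\mu_\ell)=0.
\label{orth}
\end{equation}
Outside $K_{m\eta}$ drop the two non-negative terms of the product:
$$
P\,d(\mu-\mu_\ell)\ge-Y^2d\mu-(k^2-1)^2dk.
$$
The atom of $\mu_\ell$ at infinity adds nothing to the last term, since
$\deg Q\le2m-8$ when this atom is present. By (\ref{mass}) and (\ref{poly}), the
integral of the right hand side with the weight $k^{-2m}$ over the complement of
$K_{m\eta}$ has absolute value $\lesssim\eta^3$.

On $K_{m\eta}$ put $V=(X-1)^2/X$. Then
$$
P\left(\omega-\frac1Q\right)=\omega\left(\frac{(h(X-1)-E)^2}{X}-E^2\right)
\ge\omega\left(\frac{h^2V}4-3E^2\right).
$$
For $X\ge1/2$ this follows from $(f-g)^2\ge f^2/2-g^2$, and for $X<1/2$ from
$|E|\le|h|/4$. By (\ref{err}), the integral of $E^2k^{-2m}$ over $K_{m\eta}$ is
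$O(\eta^3)$. So (\ref{orth}) gives
\begin{equation}
\int_{K_{m\eta}}(k^2-1)^2\,V\,k^{-2m}dk\lesssim\eta^3.
\label{main}
\end{equation}

{\it Step 3: the imaginary part of $c$.} We use two classical inequalities of
Nikolskii and Bernstein (\cite{dl}, Chapter 4). For a polynomial of degree $d$ on
$[-1,1]$, the maximum modulus is $O(d^2)$ times the $L^1$ norm. At complex points
within distance $O(d^{-2})$ of the segment, the modulus is $O(1)$ times this
maximum.

Since $X\le V+2$, estimate (\ref{main}) shows that the integral of $Qk^{-2m}$ over
$[1+m^{-2},\sigma^3]$ is $\lesssim1$. This function is a polynomial of degree $2m$ in
$1/k$. Therefore $|Q|\lesssim1$ in the disc $|k-1|\le m^{-2}$, and $|Q'|\lesssim1$ in
the concentric disc of half the radius.

Let $\zeta=\eta^{3/4}$. By (\ref{main}), each of the two segments
$\zeta\le\pm(k-1)\le2\zeta$ contains a point $k_\pm$ where
$V\lesssim\eta^3/\zeta^3$, that is, $|X-1|\lesssim\eta^{3/8}$. In particular
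$Q(k_\pm)\ge1/(2C)$. With the bound for $Q'$ this gives
\begin{equation}
\left|\frac1{Q(k)}-\frac1{Q(1)}\right|\lesssim\zeta\ \hbox{ for }|k-1|\le2\zeta,
\qquad\left|\omega(k_\pm)-\frac1{Q(1)}\right|\lesssim\eta^{3/8}.
\label{loc}
\end{equation}
The function $r$ is bounded in the annulus $\eta\le|z-i|\le\sigma^4-1$. If $g$ is the
constant term of its Laurent series, then
\begin{equation}
r(ik)=g+\frac{c}{i(k-1)}+O(\eta^{1/2})\qquad
\hbox{for complex $k$, }\ \zeta\le|k-1|\le2\zeta.
\label{lau}
\end{equation}
Put $\delta=\re g-1/Q(1)$. By (\ref{loc}) and (\ref{lau}),
$|\delta+\im c/(k_\pm-1)|\lesssim\eta^{3/8}$. The numbers $k_\pm-1$ have opposite
signs, so
$$
|\delta|\lesssim\eta^{3/8},\qquad|\im c|\lesssim\eta^{9/8}.
$$

{\it Step 4: the real part of $c$.} Let $j$ be the even one of the numbers $m-1,m$.
By Lemma 2.2, $\int k^{-j}d(\mu-\mu_\ell)=0$. We split this integral into three
parts.

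By the Stieltjes inversion formula, the integral of $k^{-j}d\mu$ over
$[1-\zeta,1+\zeta]$ is the real part of the integral of $r(ik)k^{-j}dk$ along the
lower semicircle with the same ends. There $k^{-j}=1+O(m\zeta)$. So (\ref{loc}) and
(\ref{lau}) give
$$
\int_{1-\zeta}^{1+\zeta}k^{-j}d(\mu-\mu_\ell)=\pi\re c+2\zeta\delta+O(\eta^{5/4}).
$$
The symmetric segment contributes the same amount.

On $K_\zeta$ one has $|\omega-1/Q|=\omega|X-1|/X=O(V^{1/2}+V)$. Apply (\ref{main}),
together with the Cauchy--Schwarz inequality for the term $V^{1/2}$:
\begin{equation}
\int_{K_\zeta}\left|\omega-\frac1Q\right||k|^{-m}dk\lesssim
\eta^{3/2}\zeta^{-1/2}+\eta^3\max_{K_\zeta}\frac{|k|^m}{(k^2-1)^2}
\lesssim\eta^{9/8}.
\label{band}
\end{equation}
Here the maximum is $\lesssim\eta^{-3/2}$, as one sees by treating the cases
$|k|\le1+1/m$ and $|k|>1+1/m$ separately.

For $|k|>\sigma^3$ one has $k^{-j}=O(\eta^{3/2})k^{-2}$. The first bound in
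(\ref{mass}) holds for $\mu_\ell$ too: use Lemma 2.2 with exponent $2$, and
(\ref{band}) on $|k|<1/2$. So this part is $O(\eta^{3/2})$.

Altogether $|\re c|\lesssim\eta^{9/8}$, as required. \done

\section{The winding number of a short gap}

Let $Z_\eps$, $0\le\eps<\eps_0$, be a family of impedances, continuous in the
$C^\infty$ topology. Assume that the gap with number $G$ is closed for $\eps=0$ and
open for $\eps>0$. We consider two cases:

\smallskip
(a) for all $\eps$ the gaps with numbers less than $G$ are closed;

(b) for all $\eps$ the gaps with numbers greater than $G$ are closed.
\smallskip

\noindent Let $\kappa_\eps=ik_G^-$ be an end of the $G$-th gap. Denote by
$\hat r_\eps(x,z)$ the function $r_\eps$ in the variable $z=\kappa/|\kappa_\eps|$ in
case (a), and the function $R_\eps$ in the variable $z=|\kappa_\eps|/\kappa$ in case
(b). A dilation of $z$ multiplies each $D_n$ by a positive constant, so it does not
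affect Section 3.

\begin{stm}{Lemma 5.1}
For every $\sigma>1$ close enough to $1$ there are a constant $C$ and positive numbers
$\eps_m\to0$ such that, for all large $m$ and all $x$, the function
$\hat r_{\eps_m}(x,\cdot)$ lies in ${\cal P}_m$ and
$$
c(\hat r_{\eps_m}(x,\cdot))=c_m\,(\theta(x)+o(1)),\qquad|c_m|\ge\eta/C,
$$
uniformly in $x$. Here $\theta$ is a fixed non-vanishing periodic function with
winding number $\pm G$.
\end{stm}

\pf Write the traceless part of the monodromy $M_\eps(0,\kappa)$ as
$$
{\cal N}_\eps+(\kappa-\kappa_\eps)T_\eps(\kappa)
$$
with $T_\eps$ entire. The matrix ${\cal N}_\eps$ is nilpotent. Its norm $\gamma$ is
continuous in $\eps$ and vanishes only for $\eps=0$. Since $(\tr M_0)^2-4$ has a double
zero at $\kappa_0$, the matrix $T_0(\kappa_0)$ has distinct eigenvalues. One of its
eigenlines has slope $r_0(0,\kappa_0)$. For nearby matrices this slope is a holomorphic
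function $S$ of the matrix, with positive real part. Choose a small $\delta$ and a
large $L$. Then, for small $\eps$,
\begin{equation}
r_\eps(0,\kappa)=S\left(T_\eps(\kappa)+\frac{{\cal N}_\eps}{\kappa-\kappa_\eps}\right)
\qquad\hbox{for }L\gamma\le|\kappa-\kappa_\eps|\le\delta.
\label{ann}
\end{equation}
Indeed, in this annulus the monodromy is not scalar and has an eigenline with slope
$S$. So the annulus misses the gap, which therefore lies in the hole, and
(\ref{ann}) follows from the uniqueness of the eigenline with $\re r>0$.

The derivative of $S$ in the direction of a matrix vanishes only if that matrix
preserves the eigenline. The only eigenline of ${\cal N}_\eps/\gamma$ has slope in
$i\R\cup\{\infty\}$. By compactness the number
$d_\eps=dS_{T_\eps(\kappa_\eps)}({\cal N}_\eps)$ satisfies
$|d_\eps|\ge{\rm const}\cdot\gamma$.

The value $r_\eps(x,\kappa)$ is the image of $r_\eps(0,\kappa)$ under the projective
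transformation given by the flow of (\ref{sys}). For $\eps=0$, $\kappa=\kappa_0$ this
transformation preserves the right half-plane. Hence, for suitable $\delta$ and $L$,
the values of $r_\eps(x,\cdot)$ in the annulus stay in a fixed compact subset of the
half-plane. The derivative of the same transformation at $r_0(0,\kappa_0)$ is
$u(x)^{-2}$, where $(u,v)$ is the solution of (\ref{sys}) with $u(0)=1$,
$v(0)=r_0(0,\kappa_0)$. On the circle $|\kappa-\kappa_\eps|=\delta$ expand
$r_\eps(x,\kappa)$ to the first order in ${\cal N}_\eps$. The term of order zero is
holomorphic inside the circle, and the remainder is $O(\gamma^2)$. Thus
\begin{equation}
\frac1{2\pi i}\oint r_\eps(x,\kappa)\,\frac{dz}{d\kappa}\,d\kappa
=\frac{dz}{d\kappa}(\kappa_\eps)\,d_\eps\,\big(u(x)^{-2}+o(1)\big).
\label{res}
\end{equation}
The argument of $u$ increases, because $u'/u=\kappa_0r_0/Z_0$. The eigenfunction
$\vfi\re u$ has $G$ zeroes on $[0,\pi)$. So $u^2$ has winding number $G$.

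Take $\sigma$ so close to $1$ that, for small $\eps$, the disc $|z|\le\sigma^4$ stays
away from the gaps with numbers greater than $G$ in case (a), and less than $G$ in case
(b). On its boundary $\hat r_\eps\to\hat r_0$ uniformly. Let $\eps_m$ be the least $\eps$
for which $\eta=L'\gamma$. The constant $L'$ is chosen so large that the circles
$|z\pm i|=\eta$ lie in the annulus (\ref{ann}) and its conjugate. Then
$\hat r_{\eps_m}(x,\cdot)$ is holomorphic in $U_m$. The required bounds hold on the
boundary of $U_m$, hence in $U_m$. Finally, (\ref{res}) gives the formula for $c$, with
$\theta=u^{-2}$ in case (a). In case (b) the point $z=i$ corresponds to
$\bar\kappa_\eps$, and $\theta=\bar u^{-2}/Z_0$. \done

\begin{stm}{Proposition 5.2}
There are arbitrarily small $\eps>0$ such that, for some $n$, the loop
$j_n\hat r_\eps$ avoids $\Sigma_n$ and $|W_n(\hat r_\eps)|=G$.
\end{stm}

\pf Take $\eps=\eps_m$ and $n=m-1$, with $m$ large. The loop avoids $\Sigma_n$ by Lemma
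5.1 and Proposition 4.1, applied with a larger $C$ if necessary.

Consider first the model family $Z^\circ_\eps=\exp(\eps\cos2x)$. Its potential is
$-2\eps\cos2x+O(\eps^2)$, so the first gap is open for small $\eps>0$. This is case (a)
with $G=1$ and $\theta^\circ=e^{-2ix}$. The shift $x\mapsto x+\pi/2$ replaces the
impedance by its inverse, and by (\ref{ric}) it does the same to the Weyl function. In
view of (\ref{odd}) the curve $(D_{n-1},D_n)$ goes to its opposite. So its winding number
$W_n^\circ$ is odd. By Proposition 3.1, $2|W_n^\circ|\le\#(Z^\circ_\eps-1)=2$. Hence
$W_n^\circ=\pm1$.

Now choose $\sigma$ and $C$ that serve both the given family and the model, and let
$\hat r,\hat r^\circ$ be the two loops in ${\cal P}_m$ provided by Lemma 5.1. There is a
continuous map $\psi$ of the circle, of degree $\pm G$, such that
$c_m^\circ\theta^\circ(\psi(x))$ and $c_m\theta(x)$ have the same argument. The
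functions
$$
(1-t)\,\hat r(x,\cdot)+t\,\hat r^\circ(\psi(x),\cdot),\qquad0\le t\le1,
$$
lie in ${\cal P}_m$. Since $c$ is linear, they satisfy $|c|\ge\eta/C$ after one more
enlargement of $C$, independent of $m$. By Proposition 4.1 this homotopy avoids
$\Sigma_n$. Therefore $W_n(\hat r)=\deg\psi\cdot W_n^\circ=\pm G$. \done

\section{Opening a gap}

In this section we prove Theorems 1 and 2. For the lower bound we must open a gap
without creating sign changes. As in \cite{ot}, this leads to products of two
solutions. The orthogonality of such products, used below, goes back to Borg
\cite{bor}.

\begin{stm}{Lemma 6.1}
Let $Z$ be a non-constant impedance whose first $G$ gaps are closed. There is a family
$Z_\eps$ as in case (a), with $Z_0=Z$, such that $Z_\eps-1$ has everywhere the same sign
as $Z-1$.
\end{stm}

\pf For $\kappa=ik$ and $v=ip$ system (\ref{sys}) takes the real form $u'=-kp/Z$,
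$p'=kZu$. Let $M(Z,k)\in SL_2(\R)$ be its monodromy. For a small smooth periodic function
$h$ put $Z_h=Z^{1+h}$; this preserves the sign of $Z-1$. We claim that the map
$$
(h,k_1,\dots,k_G)\mapsto
\Big(\int_0^\pi(Z_h-Z_h^{-1})\,dx,\ M(Z_h,k_1),\dots,M(Z_h,k_G)\Big)
\in\R\times SL_2(\R)^G
$$
has surjective differential at $h=0$, $k_j=k_j^\pm$. Granting this, restrict $h$ to a
suitable finite-dimensional space and apply the implicit function theorem. One gets a
curve along which all components but the last are constant, while the last one becomes
hyperbolic. This is the required family.

For two solutions $Y_1=(u_1,p_1)$, $Y_2=(u_2,p_2)$, with $[\ ,\ ]$ denoting the
determinant, the variation of the monodromy is given by
$$
[Y_1(0),M^{-1}\delta M\,Y_2(0)]=
\int_0^\pi\big(\delta(kZ)\,u_1u_2+\delta(k/Z)\,p_1p_2\big)\,dx.
$$
Thus covectors to $SL_2(\R)$ are symmetric 2-tensors of solutions. Take a covector that
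annihilates the image of the differential. It consists of a number $c_0$ and a tensor for
each $k_j$. Variation of $k_j$ shows that this tensor is either zero or indefinite. In
the second case it is a product $Y_1Y_2$ of independent solutions.

With a product $Y_1Y_2$ associate the periodic functions $U=u_1u_2$, $V=p_1p_2$ and
$P=u_1p_2+u_2p_1$. They satisfy
$$
U'=-kP/Z,\qquad V'=kZP,\qquad P'=2k\,(ZU-V/Z).
$$
Let $P_j$ correspond to the $j$-th tensor. Variation of $h$ shows that the function
$$
H=2c_0(Z+Z^{-1})+P_1'+\dots+P_G'
$$
vanishes on the non-empty open set where $Z\ne1$. So it vanishes with all derivatives on
the closure of this set. On each remaining interval $Z\equiv1$, and $H$ is the
restriction of an entire function that is flat at the ends. Hence $H\equiv0$.
Integration gives $c_0=0$, so $\sum P_j$ is constant.

If $(\tilde U,\tilde V,\tilde P)$ is another triple, with parameter $l$ in place of $k$,
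then
$$
2\,(U\tilde V+V\tilde U)'=\frac kl\,P\tilde P'+\frac lk\,P'\tilde P.
$$
Therefore $\int_0^\pi P\tilde P'dx=0$ for distinct $k,l$ among $k_1,\dots,k_G$. Suppose
that the $j$-th tensor is $Y_1Y_2\ne0$, and take $\tilde P=2u_1p_1$, which corresponds to
$Y_1^2$. Since $\sum P_i$ is constant, we get $\int_0^\pi P_j\tilde P'dx=0$. But
$$
P_j\tilde P'-P_j'\tilde P=2k_j\,[Y_1,Y_2]\,(Zu_1^2+p_1^2/Z)
$$
has constant sign and does not vanish. This contradiction shows that the covector is
zero. \done

{\bf Proof of Theorem 1}. Pass to the potential $\tilde q(x)=4q(2x)$, with ground state
$\tilde\vfi(x)=\vfi(2x)$. Up to rescaling of $\lambda$, its monodromy is the square of
that of $q$. So its odd gaps are closed, and its gap number $2j$ is open if and only if
the $j$-th gap of $q$ is open.

(i) The first $G=2n-1$ gaps of $\tilde q$ are closed. Apply Lemma 6.1 to $\tilde\vfi^2$,
and then Propositions 5.2 and 3.1. For some $\eps>0$ we obtain
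$$
2\,\#(\vfi-1)=\#(Z_\eps-1)\ge2G=2\,(2n-1).
$$
The number $\#(\vfi-1)$ is even or infinite, so it is at least $2n$.

(ii) The gaps of $\tilde q$ with numbers $G=2N+1$ and higher are closed. We use the
Birkhoff coordinates of Kappeler and P\"oschel \cite{kp}. These form a map
$q\mapsto(x_j,y_j)_{j\ge1}$ on potentials of zero mean. For each $s=0,1,2,\dots$ it is a
homeomorphism of the Sobolev class $H^s$ onto the space of real sequences with
$\sum j^{2s+1}(x_j^2+y_j^2)<\infty$. Moreover, $x_j=y_j=0$ if and only if the $j$-th gap
is closed.

Subtract the mean from $\tilde q$ and add $\eps$ to its coordinate $x_G$. This gives
smooth potentials whose ground states $\vfi_\eps$ define a family as in case (b). By
Propositions 5.2 and 3.2, $\#(\vfi_\eps')\le2G$ for a sequence $\eps\to0$. In the limit,
$$
2\,\#(\vfi')=\#(\tilde\vfi')\le2\,(2N+1).
$$
By parity, $\#(\vfi')\le2N$. \done

{\bf Proof of Theorem 2}. Let $s$ be the independent variable of the string. Multiply
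$\rho$ by a constant to make $\bar\rho=1$, and rescale $s$ so that the new variable
$x=\int\sqrt\rho\,ds$ has period $\pi$. The equation becomes $(Zu_x)_x+\lambda Zu=0$ with
$Z=\sqrt\rho$. One has $\int Z\,dx=\int\rho\,ds=\int ds=\int Z^{-1}dx$, so $Z$ is an
impedance and $\rho=\vfi^4$. Apply Theorem 1; the middle inequality is Rolle's
theorem. \done

{\bf Example}. A potential of period $\pi/n$ can have open gaps only with numbers
divisible by $n$. So $\cos2nx$ gives equality in (i). The Lam\'e potential of least period
$\pi/N$ with a single open gap satisfies both hypotheses with $n=N$, and gives equality
in (ii).

\section{Vertices, the Schwarzian derivative and waves}

Let $\Gamma(s)$ be a centrally symmetric plane oval of positive curvature, parametrized
so that $[\Gamma,\Gamma']=1$. Then $\Gamma''=-\rho\,\Gamma$, where $\rho>0$ is the
centro-affine curvature. Its extrema are the centro-affine vertices. If $\Gamma$ has
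period $2T$, then $\rho$ has period $T$. Multiplying the curvature by a constant
$\lambda>0$, one obtains a new curve $\Gamma_\lambda$, which in general is not closed.

\begin{stm}{Corollary 7.1}
Suppose that for each $j=2,\dots,n-1$ one of the curves $\Gamma_\lambda$ is
$2T$-periodic and makes $j$ turns about the origin per period. Then $\Gamma$ has at least
$4n$ centro-affine vertices.
\end{stm}

\pf For such $\lambda$ the monodromy over the period $T$ satisfies $M^2=I$, so $M=\pm I$.
The solutions have $j$ zeroes on $[0,T)$, hence the $j$-th gap is closed. The first gap is
closed because of $\Gamma$ itself. If $\rho$ is constant, all points are vertices;
otherwise apply Theorem 2. \done

By \cite{ot}, a diffeomorphism $f$ of the projective line defines the potential
$q=-1-\frac12S(f)$, where $S(f)$ is the Schwarzian derivative in the angular parameter.
The first gap of this potential is closed, and the Ghys theorem gives four extrema of
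$S(f)$. By Theorem 1, {\it each further consecutive closed gap forces two more extrema of
the Schwarzian derivative}.

The Korteweg--de Vries equation $q_t=6qq_x-q_{xxx}$ preserves the gaps \cite{kp}. So
{\it a smooth periodic wave whose first open gap has number $n$ has at least $n$ crests
per period at all times}. If $w$ is a smooth $\pi$-periodic solution of the modified
equation $w_t=6w^2w_x-w_{xxx}$ with zero mean, then $q=w_x+w^2$ solves the Korteweg--de
Vries equation and $w=\vfi_x/\vfi$. When $w\not\equiv0$ and the open gaps of $q$ have
numbers between $n$ and $N$, the number of sign changes of $w$ stays between $2n$ and
$2N$ forever.

\medskip

{\bf Remark}. Two questions are not answered here. The Ghys theorem counts the crossings
of $q$ with the level $\lambda_1^\pm-1$, while Theorem 1 uses the level $\lambda_0$. We do
not know whether the bound $2n$ holds for the former level when $n>2$. Also, our upper
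bound concerns the ground state and the density of the string. We do not know whether,
under the hypothesis of (ii), the potential itself has at most $2N$ extrema.

\end{document}
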